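# Complete classification of two-dimensional symmetry-protected many-body localized phases on a fixed Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, without adding ancillas, two-dimensional many-body localized systems that are diagonalized by a finite-depth quantum circuit and have a finite abelian on-site symmetry $G$. Li, Chan and Wahl assigned such systems a class in $H^3(G,U(1))$ and left open whether further indices exist. We show that they do. The new indices are attached to the group elements with non-zero on-site trace. Together with the cohomology class, they form a complete invariant for every on-site representation. We determine all phases for groups of prime-power order, and for all finite abelian groups if neutral ancillas are allowed. For example, spin-1/2 lattices with $\mathbb Z_8$ rotation symmetry have exactly two phases, and the cohomology class is trivial in both.

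## I. Introduction

A many-body localized (MBL) system has a complete set of local integrals of motion, called l-bits. In the presence of a symmetry, all of its eigenstates can carry symmetry-protected topological (SPT) order. Li, Chan and Wahl [1] studied this in two dimensions by modeling the diagonalizing unitary as a quantum circuit. Building on the one-dimensional case [2], they obtained an invariant in $H^3(G,U(1))$. They left open whether two systems with the same invariant can be connected.

Long and Else [3] have since related MBL phases to quantum cellular automata and shown that eigenstate order need not determine the phase. Bols, De Roeck, De Wilde and Carvalho [4] proved that $H^3(G,U(1))$ completely classifies two-dimensional symmetric entanglers. Their proof rests on the classification of symmetries of spin chains [5,6].

These classifications allow ancillas in arbitrary representations, whereas the Hilbert space in Ref. [1] is fixed. In one dimension the difference is known to matter: when ancillas are restricted, symmetric automata acquire indices built from on-site traces [7,8]. We know of no corresponding classification in two dimensions.

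In this work we solve the two-dimensional problem on a fixed Hilbert space. The cohomology classification changes in two ways. Some classes have no localized representative, and a single class can contain several phases. We construct the missing indices and prove that there are no others.

Several of our tools come from earlier work:

- The class $[\omega]$ below is the usual edge anomaly [9,10].
- Our normal form for an edge combines the Bravyi–Vyalyi decomposition [11] with the module-category description of matrix product symmetries [12].
- The new index is an infinite-temperature analogue of the string-order selection rules of Ref. [13].
- We compare systems by blending them, as in Refs. [4,14].

Section II fixes the definitions and Section III summarizes the results. Section IV constructs the index, Section V proves completeness, and Section VI constructs the phases. Section VII treats continuous deformations and the torus. The Appendix contains the cochain identities.

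## II. Symmetry-protected many-body localized phases and quantum circuits

### A. Systems and phases

Each site $\mathbf r=(x,y)\in\mathbb Z^2$ carries a space $V=\mathbb C^d$ with a unitary representation $v_g$ of a finite abelian group $G$. Let $\mathcal A$ be the algebra of finitely supported operators, and let $\beta_g$ be conjugation by $\bigotimes v_g$. A *circuit* consists of finitely many layers of gates of bounded size. It is *symmetric* if every gate is fixed by $\beta$. Translation invariance is not assumed, and "bounded" always means uniformly in position.

Let $\sigma_{\mathbf r}=\mathrm{diag}(1,\dots,d)$ in an eigenbasis of the $v_g$. An *MBL system* is a circuit $U$ whose l-bits $\tau_{\mathbf r}=U\sigma_{\mathbf r}U^\dagger$ are fixed by $\beta$. This is the condition of Ref. [1] that the symmetry be diagonal in the l-bit basis. The Hamiltonian is a sum of local terms from the algebra $\mathcal D_U$ generated by the l-bits.

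Two systems are *in the same phase* if $C\mathcal D_{U_0}C^\dagger=\mathcal D_{U_1}$ for some symmetric circuit $C$. Their Hamiltonians are then joined by a symmetric localized path: one switches on the gates of $C$ and then interpolates linearly within $\mathcal D_{U_1}$ [3].

### B. Cocycles and the index group

All cochains are normalized and $U(1)$-valued. For cochains depending on a point $z$ of a $G$-set, we write

$$
\delta\xi(g,h;z)=\frac{\xi(g;hz)\,\xi(h;z)}{\xi(gh;z)},\qquad
\delta\psi(g,h,k;z)=\frac{\psi(h,k;z)\,\psi(g,hk;z)}{\psi(gh,k;z)\,\psi(g,h;kz)} .
$$

For a 3-cocycle $\omega$ of $G$, put

$$
\theta_g(h,k)=\frac{\omega(h,g,k)}{\omega(g,h,k)\,\omega(h,k,g)} .
$$

Let $\chi(g)=\operatorname{tr}v_g$ and $S=\{g:\chi(g)\neq0\}$. Generators of the same cyclic subgroup have Galois-conjugate traces, so either all or none of them lie in $S$. Let $S_0$ contain one generator of each non-trivial cyclic subgroup whose generators lie in $S$. We write $n$ for the order of $g$ and $\bar n=\mathrm{lcm}(2,n)$.

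A pair $(\omega,b)$, with functions $b_g:G\to U(1)$ for $g\in S_0$, is *admissible* if for all $h,k\in G$:

- **(i)** $b_g(h)\,b_g(k)=\theta_g(h,k)\,b_g(hk)$;
- **(ii)** $b_g(g)=1$;
- **(iii)** $b_g(h)^{\bar n}\prod_{j=0}^{\bar n-1}\theta_h(g^j,g)=1$.

Two pairs are equivalent if, for a 2-cochain $\eta$ of $G$, they are related by

$$
\omega\to\omega\,\delta\eta,\qquad b_g(h)\to b_g(h)\,\frac{\eta(g,h)}{\eta(h,g)} .\tag{1}
$$

The equivalence classes form a finite abelian group $\mathcal I(G,S)$ under pointwise multiplication.

This group maps to $H^3(G,U(1))$. Every class in the image is trivial on $\langle g\rangle$ for all $g\in S$ (see the Appendix). Setting $\omega=1$ in (i)–(iii) shows that the kernel is

$$
\Big[\prod_{g\in S_0}\operatorname{Hom}\big(G/\langle g\rangle,\ \mathbb Z_{\bar n}\big)\Big]\Big/H^2(G,U(1)),\tag{2}
$$

where 2-cocycles act by Eq. (1). This kernel is the group of additional indices.

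## III. Non-technical summary of results

### A. Underlying assumptions

As in the derivation of Ref. [1], the diagonalizing unitary is a strictly local circuit, and the symmetry condition is imposed on it exactly. We do not address the stability of MBL in two dimensions.

We assume that no $g\ne1$ acts on $V$ as a scalar. This costs no generality. After multiplying $v$ by a character, the elements that act as scalars act trivially and can be divided out.

### B. Main results

**Theorem.** *Every MBL system $U$ has an index $\operatorname{ind}U\in\mathcal I(G,S)$ with the following properties.*

*(a) Two systems are in the same phase if and only if their indices agree.*

*(b) Every element of $\mathcal I(G,S)$ occurs, provided that*

$$
V^{\otimes k}\cong\mathbb C^{|G|}\otimes V'\quad\text{for some }k\text{ and some representation }V',\tag{D}
$$

*where $G$ acts trivially on $\mathbb C^{|G|}$.*

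*(c) Let $G$ be a $p$-group. If $p$ divides $d$, then (D) holds. Otherwise there is exactly one phase.*

*(d) The index is constant along continuous families of MBL systems with a fixed layout of gates.*

A neutral ancilla $\mathbb C^{|G|}$ on each site enforces (D) and changes neither $S$ nor the index. With neutral ancillas, the phases are therefore in bijection with $\mathcal I(G,S)$ for every $G$ and $V$.

Ancillas in the regular representation have a different effect. They reduce $S$ to $\{1\}$ and $\mathcal I$ to $H^3(G,U(1))$, in agreement with Ref. [4]. A system whose index lies in the kernel (2) thus becomes trivial once such ancillas are added. Its eigenstates are all trivial as SPT states in the usual stable sense, and its cohomology class in the sense of Ref. [1] is trivial.

The following examples involve no ancillas.

| $G$ | On-site action | Phases | Classes $[\omega]$ that occur |
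|---|---|---|---|
| $\mathbb Z_2$ | $\mathrm{diag}(1,-1)$ | $\mathbb Z_2$ | both |
| $\mathbb Z_2$ | any with non-zero trace | one | trivial |
| $\mathbb Z_8$ | $\mathrm{diag}(1,e^{i\pi/4})$ | $\mathbb Z_2$ | trivial |
| $\mathbb Z_{2^k}$, $k\ge2$ | $\mathrm{diag}(1,e^{2\pi i/2^k})$ | $\prod_{j=2}^{k-1}\mathbb Z_{2^{\min(j,k-j)}}$ | trivial |
| $\mathbb Z_2^2$ | $\pi$-rotations of spin 1 | one | trivial |
| $\mathbb Z_2^2$ | the same, times a neutral qubit | $\mathbb Z_2^2$ | trivial |

In the third row, the generator has non-zero trace, which forces $[\omega]$ to be trivial. The subgroup $\mathbb Z_4$ contributes $\operatorname{Hom}(\mathbb Z_2,\mathbb Z_4)=\mathbb Z_2$ to Eq. (2). The subgroup $\mathbb Z_2$ contributes nothing, because its generator is traceless.

### C. Intuitive overview of the proof

Freezing the l-bits in a half-plane leaves a one-dimensional edge with a locality-preserving symmetry. Consider the trace of the symmetry operator $g$ restricted to a long interval of this edge, with operators inserted at the two ends. This is a string order parameter at infinite temperature.

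If $\chi(g)\ne0$, this string order is non-zero for exactly one charge $b_g$ of the end operator. In the gauged theory, conditions (i) and (ii) say that $b_g$ is an abelian boson with flux $g$. Condition (iii) arises because traces lie in cyclotomic fields.

An edge with its own symmetric l-bits has neutral end operators. The main step of the proof is the converse: an edge with trivial $(\omega,b)$ can be given symmetric l-bits. Two systems with equal indices can then be joined along any vertical line, and both are equivalent to a striped hybrid of the two.

## IV. Topological indices of two-dimensional SPT MBL phases

### A. Reduction to a one-dimensional problem

A *chain* is the algebra $\mathcal B$ of finitely supported operators on a line of qudits, with a $G$-action $\alpha$ of bounded range and a family of *controls*. The controls are commuting Hermitian single-site operators fixed by $G$. We write $\mathcal B^c$ for their commutant.

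A chain is *physical* if $\mathcal B^c$ embeds, unitally and equivariantly, in the algebra of a system of spins $V$ with on-site symmetry. Tensor products of physical chains are physical.

A *local basis* of $\mathcal A$, or of a chain, is a maximal abelian $*$-subalgebra that is fixed pointwise by $G$ and is generated by Hermitian operators of bounded size. For a chain, the generators must include the controls. For example, $\mathcal D_U$ is a local basis of $\mathcal A$.

**Edges.** Fix a column $a$. Let $W$ be a circuit with $W\sigma_{\mathbf r}W^\dagger=\tau_{\mathbf r}$ for $x\le a$ and with no gates beyond some column $x_0>a$. Keeping only the gates of $U$ in the light cone of $\{x\le a\}$ gives one such circuit. Put

$$
\alpha_g=\mathrm{Ad}\,W^\dagger\circ\beta_g\circ\mathrm{Ad}\,W,
$$

and choose $t$ larger than the ranges of $\alpha_g$ and of $W^\dagger U$.

The operators in $\{x\le x_0\}$ that commute with all $\sigma_{\mathbf r}$, $x\le a-t$, form an invariant algebra. In this algebra those $\sigma_{\mathbf r}$ are central and fixed. Setting them equal to $1$ gives a $G$-action on the columns $a-t<x\le x_0$. We regard these columns as a chain along $y$, with controls $\sigma_{\mathbf r}$ for $a-t<x\le a$. This chain is a *right edge* of $U$.

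By the choice of $t$, the algebra $\mathcal B^c$ is already $\alpha$-invariant inside $\mathcal A$. Conjugation by $W$ then shows that the edge is physical. *Left edges* are defined by exchanging left and right.

**Interfaces.** Take a right edge of $U_1$ ending at column $x_0$ and a left edge of $U_0$ starting at column $x_0+1$. Their tensor product is an *interface*, and $W$ now denotes the product of the two circuits. The frozen l-bits on the two sides are the *outer* l-bits. The columns between them form the *gap*.

A local basis of the interface, conjugated by $W$ and combined with the outer l-bits, generates a local basis of $\mathcal A$.

Conversely, let $\mathcal M$ be a local basis of $\mathcal A$ containing the outer l-bits. Every generator of $W^\dagger\mathcal MW$ is diagonal outside the gap. If $t$ is large enough, the generators that meet the gap lie in $\mathcal B^c$, so $\mathcal M$ comes from a local basis of the interface. For $U_0=U_1=U$ and $\mathcal M=\mathcal D_U$, our choice of $t$ is large enough. Hence *every interface between $U$ and itself has a local basis.*

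### B. Cuts and the third cohomology group

A *cut* of width $w$ at height $y$ is a $G$-invariant $*$-algebra $\mathcal R$ with

$$
\mathcal B_{>y+w}\subset\mathcal R\subset\mathcal B_{>y-w}.
$$

Let $\mathcal L$ be its commutant. The cut is *adapted* to a family of operators if each member lies in $\mathcal R$ or in $\mathcal L$. All cuts are required to be adapted to the controls.

Adapted cuts exist for every commuting family of $G$-fixed Hermitian operators of bounded size. Let $\mathcal R$ be generated by all $\alpha_g(\mathcal B_{>y})$ and by the members not supported in $\mathcal B_{\le y}$. The remaining members commute with $\mathcal R$ because they are fixed by $G$.

The Hilbert space of the window $(y-w,y+w]$ decomposes as $\bigoplus_{z\in Z}V_z^-\otimes V_z^+$, with $\mathcal L$ acting on the first factors and $\mathcal R$ on the second. The *labels* $z$ are the minimal central projectors of $\mathcal R$, so $Z$ is a finite $G$-set.

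A *system of cuts* is a sequence $\mathcal R_i$, $i\in\mathbb Z$, with disjoint windows, bounded widths and bounded spacing. For $i<j$, the *segment* $\mathcal E^{ij}=\mathcal R_i\cap\mathcal L_j$ is finite-dimensional and $G$-invariant. It satisfies

$$
\mathcal E^{ij}=\bigoplus_{z,z'}\operatorname{End}\mathcal H^{ij}_{zz'},\qquad
\mathcal H^{ik}_{zz''}=\bigoplus_{z'}\mathcal H^{ij}_{zz'}\otimes\mathcal H^{jk}_{z'z''} .\tag{3}
$$

Here $\mathcal H^{ij}_{zz'}\neq0$ is the product of $V_z^+$, the spins between the two windows, and $V_{z'}^-$. The union of all segments is $\mathcal B$.

A *bundle with twist $\psi$* over a finite $G$-set is a family of Hilbert spaces $F_z$ with unitaries $u_g(z):F_z\to F_{gz}$ such that

$$
u_g(hz)\,u_h(z)=\psi(g,h;z)\,u_{gh}(z).
$$

On each orbit this amounts to a projective representation of the stabilizer. A bundle is therefore determined by its twist and by the traces of $u_g(z)$ for $gz=z$.

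**Lemma 1.** *For any system of cuts there are cochains $\psi_i$ on $Z_i$, a 3-cocycle $\omega$ with $\delta\psi_i=\omega$ for all $i$, and unitaries $u^i_g$ with two properties. They make $\mathcal H^{i,i+1}$ a bundle over $Z_i\times Z_{i+1}$ with twist $\psi_i/\psi_{i+1}$, and their products according to Eq. (3) implement $\alpha_g$ on every segment. These data are unique up to the gauge transformations*

$$
u^i_g(z,z')\to\frac{\xi_i(g;z)}{\xi_{i+1}(g;z')}\,u^i_g(z,z'),\qquad
\psi_i\to\eta\,\psi_i\,\delta\xi_i,\qquad \omega\to\omega\,\delta\eta .
$$

*Proof.* On $\mathcal E^{i,i+1}$, the automorphism $\alpha_g$ is implemented by unitaries $u^i_g(z,z')$, which are unique up to phases. On a longer segment, the implementing unitary differs from the product of the $u_g^k$ by a phase $\Lambda$ that depends on all labels.

Change one interior label $z_k$. The resulting change of $\Lambda$ is fixed by the action of $\alpha_g$ on $\mathcal E^{k-1,k+1}$. It therefore depends only on $z_{k\pm1}$ and on the two values of $z_k$.

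Choose a reference label at every cut, and work in a long segment whose end labels have their reference values. Reset the interior labels to the reference values one at a time, from bottom to top. This writes $\Lambda$ as a constant times $\prod_k\lambda_k(z_k,z_{k+1})$, with $\lambda_k$ independent of the segment. After absorbing $\lambda_k$ into $u^k_g$, the products implement $\alpha_g$ on all segments.

Next, suppose that phases $f_k(z_k,z_{k+1})$ are such that $f_{k-1}f_k$ never depends on $z_k$. Then $f_k(z,z')/f_k(\tilde z,z')$ is independent of $z'$, so $f_k$ factorizes. Adjusting constants recursively gives $f_k=\xi_k(z_k)/\xi_{k+1}(z_{k+1})$.

This observation applies to the phases relating $u^k_gu^k_h$ to $u^k_{gh}$, and it yields the $\psi_k$. Associativity gives $\delta\psi_k(\cdot\,;z)=\delta\psi_{k+1}(\cdot\,;z')$ for all $z,z'$. The common value $\omega$ is a cocycle because $\delta^2=1$. The same observation, applied to the ratio of two choices of $u$, gives uniqueness. ∎

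**Lemma 2.** *If a system of cuts is adapted to the generators of a local basis $\mathcal M$, then all labels are fixed by $G$ and every $\mathcal H^{ij}_{zz'}$ has trivial projective class. Moreover, $\mathcal M$ is generated by the projectors onto an eigenbasis of each $\mathcal H^{i,i+1}_{zz'}$. Conversely, for any system of cuts with fixed labels and trivial classes, any choice of joint eigenbases of $G$ and the controls defines a local basis.*

*Proof.* A label commutes with every generator, so it lies in $\mathcal M$ and is fixed. Each generator lies in some $\mathcal E^{k,k+1}$. Hence an element of $\mathcal E^{ij}$ that commutes with $\mathcal M\cap\mathcal E^{ij}$ commutes with all of $\mathcal M$, and $\mathcal M\cap\mathcal E^{ij}$ is maximal abelian in $\mathcal E^{ij}$. Its minimal projectors are fixed by $G$, and a projective representation with an invariant line has trivial class.

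For the converse, Eq. (3) turns the chosen bases into a basis of every $\mathcal H^{ij}_{zz'}$. The algebra they generate is thus maximal abelian in every segment. ∎

### C. Transfer matrices and the additional index

The controls lying in a segment split $\mathcal H^{ij}$ into sub-bundles $\mathcal H^{ij}(s)$, one for each joint eigenvalue $s$. The other controls commute with the segment. For labels fixed by $g$, define the transfer matrix

$$
T_g^{ij}(s)_{zz'}=\operatorname{tr}\big(u_g\big|_{\mathcal H^{ij}_{zz'}(s)}\big).
$$

By Eq. (3), transfer matrices multiply when segments are joined.

On the span of the $g$-fixed labels of cut $i$, define

$$
\rho^i_g(h)\,|z\rangle=\kappa_g(h;z)\,|hz\rangle,\qquad \kappa_g(h;z)=\frac{\psi_i(g,h;z)}{\psi_i(h,g;z)} .
$$

By Eq. (A2), $\rho^i_g$ is a projective representation with cocycle $\theta_g$. Clearly $\rho_g^i(g)=1$. Conjugating $u_g$ by $u_h$ gives

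$$
\rho^i_g(h)\,T^{ij}_g(s)=T^{ij}_g(s)\,\rho^j_g(h).\tag{4}
$$

Now suppose the chain is physical. Then $\mathcal E^{ij}\cap\mathcal B^c$ acts equivariantly on some $V^{\otimes N}$, so

$$
V^{\otimes N}=\bigoplus_q\mathcal H_q\otimes K_q,
$$

where $q=(z,z',s)$ and the $K_q$ are multiplicity spaces. On these summands $v_g^{\otimes N}$ acts as $u_g\otimes k_g$ for some unitaries $k_g$. Taking the trace,

$$
\chi(g)^N=\sum_{q:\ gq=q}T_g(s)_{zz'}\ \operatorname{tr}k_g(q).\tag{5}
$$

In particular, *for $g\in S$, every segment has a non-zero $T_g(s)$.*

We call two physical chains *partners* if their tensor product has a local basis.

**Lemma 3.** *Let $\mathcal B$ and $\mathcal B'$ be partners, with sufficiently widely spaced cuts at common heights. For each $g\in S$ there is a unique function $b_g$ such that*

$$
\rho^i_g(h)\,T^{ij}_g(s)=b_g(h)\,T^{ij}_g(s)\qquad\text{for all }i<j,\ s,\ h.\tag{6}
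$$

*The pair $(\omega,b)$ is admissible, and its class $\operatorname{ind}\mathcal B$ does not depend on the cuts. Moreover, $\operatorname{ind}\mathcal B'=(\operatorname{ind}\mathcal B)^{-1}$.*

*Proof.* Use the product cuts on $\mathcal B\otimes\mathcal B'$. Between consecutive ones, insert a cut adapted to the local basis. By Lemma 1, the data of the refined system can be chosen to extend the product data.

By Lemma 2, the inserted labels are fixed, and their cochains are all cohomologous to a single $\eta$, with $\delta\eta=\omega\omega'$. At the inserted cuts, $\rho_g(h)$ is therefore the scalar $\eta(g,h)/\eta(h,g)$. The product transfer matrix factors through such a cut, so Eq. (4) gives

$$
\rho_g(h)T_g(s)\otimes\rho'_g(h)T'_g(s')=\frac{\eta(g,h)}{\eta(h,g)}\;T_g(s)\otimes T'_g(s')
$$

for all $s$ and $s'$. Each tensor factor is non-zero for some value of its controls. Hence $\rho_g(h)$ acts on all $T_g(s)$ by one scalar $b_g(h)$, the same holds for $\mathcal B'$, and

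$$
b_g(h)\,b_g'(h)=\eta(g,h)/\eta(h,g).
$$

The scalars of adjacent segments agree by Eq. (4), since the joined segment also has a non-zero transfer matrix.

Conditions (i) and (ii) follow from the two properties of $\rho_g$ stated above. Condition (iii) is proved in the Appendix.

The gauge transformations $\xi_i$ leave $b$ unchanged, and $\eta$ acts by Eq. (1). Omitting cuts does not change $(\omega,b)$. Any two systems of cuts have subsystems that interleave to form a third system. The class is therefore independent of the cuts. ∎

Using product cuts, one sees that the index is multiplicative under tensor products. A column of spins without gates has a single label and trivial index.

### D. Invariance of the index

Define $\operatorname{ind}U$ to be the index of a right edge of $U$. Up to columns without gates, any two right edges have a common partner, namely a left edge of $U$ far to their right. So $\operatorname{ind}U$ is independent of all choices, and every left edge has index $(\operatorname{ind}U)^{-1}$.

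Suppose that $\mathcal D_{U_1}=C\mathcal D_{U_0}C^\dagger$ with $C$ symmetric. Delete the gates of $C$ that meet $\{x>0\}$, and call the result $C'$. The local basis $C'\mathcal D_{U_0}C'^\dagger$ contains the l-bits of $U_1$ far to the left and those of $U_0$ far to the right.

A wide enough interface between $U_1$ and $U_0$ thus has a local basis. Lemma 3 gives $\operatorname{ind}U_1=\operatorname{ind}U_0$. This proves one direction of part (a).

## V. Completeness of the classification

### A. Localizing a chain with trivial index

**Lemma 4.** *Let $\mathcal B$ have a partner $\mathcal B'$ and trivial index. Then $\mathcal B$, stacked with sufficiently many columns of spins $V$, has a local basis. The number of columns and the size of the generators depend only on $V$ and on the local dimensions and ranges of the given data.*

*Proof.* Use the cuts in the proof of Lemma 3. Gauge $\mathcal B$ so that $\omega=1$ and $b_g=1$ for $g\in S_0$. By the Appendix, $b_g=1$ then holds for all $g\in S$. Gauge $\mathcal B'$ so that the inserted cuts have $\psi=1$. This gives $\omega'=1$ and $b'_g=1$.

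The $\psi_i'$ are now cocycles, so we may also take their values to be roots of unity. All traces in Eq. (5) for $\mathcal B'$ are then algebraic integers.

Fix a segment $(i,i+1)$. Call a representation $J$ of $G$ *good* if, for every $s$,

$$
J\otimes\mathcal H_{zz'}(s)\cong\bigoplus_kA_{k,z}\otimes B_{k,z'}\tag{7}
$$

as bundles, where $A_k$ has twist $\psi_i$ and $B_k$ has twist $1/\psi_{i+1}$. Good representations are closed under direct sums and under tensoring with any representation. We show that a tensor power of $V$ is good.

*Step 1: good representations from the partner.* The bundle $\mathcal H(s)\otimes\mathcal H'(s')$ factors through the inserted cut, whose labels are fixed and have $\psi=1$. Let $X$ and $Y$ be irreducible bundles over $Z_i'$ and $Z'_{i+1}$, with twists $1/\psi'_i$ and $\psi'_{i+1}$. Tensor the factorization with $X$ and $Y$, and sum over the labels of $\mathcal B'$. This shows that

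$$
J=\bigoplus_{z,z'}X_z\otimes\mathcal H'_{zz'}(s')\otimes Y_{z'}\tag{8}
$$

is good. Let $\mathcal J$ be the ideal of the representation ring $R(G)$ generated by all such $J$.

*Step 2: a power of $V$ lies in $\mathcal J$.* The ring $R(G)$ is finitely generated, so the radical of $\mathcal J$ is the intersection of the maximal ideals containing $\mathcal J$. Every maximal ideal has the form $\{J:\chi_J(g)\in\mathfrak p\}$. Here $\mathfrak p$ is a maximal ideal of the algebraic integers lying over a prime $p$, and $g$ has order prime to $p$ [15, §11.4]. It therefore suffices to assume $\chi(g)\notin\mathfrak p$ and find a representation (8) with $\chi_J(g)\notin\mathfrak p$.

Let $P$ be the Sylow $p$-subgroup of $G$. Consider Eq. (5) for $\mathcal B'$. Each summand is the trace of $v_g^{\otimes N}$ on $\mathcal H'_q\otimes K_q$, so it is constant on $P$-orbits. Non-trivial orbits contribute multiples of $p$. Hence some $q=(z,z',s')$ is fixed by $g$ and by $P$ and has its summand outside $\mathfrak p$. In particular,

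$$
T'_g(s')_{zz'}\notin\mathfrak p .
$$

Roots of unity of $p$-power order are congruent to $1$ modulo $\mathfrak p$. For every $c\in P$, it follows that $gc\in S$ and $T'_{gc}(s')_{zz'}\ne0$. Equation (6) then gives $\kappa'_{gc}(h;z)=1$ for all $h$ in the stabilizer $G_z$.

Thus $g$ and $P$ lie in the radical of the commutator form of $\psi'_i(\cdot,\cdot\,;z)$ on $G_z$. The dimension of an irreducible projective representation of an abelian group is the square root of the index of this radical.

Choose $X$ supported on the orbit $Gz$. Then $\dim X_z$ is prime to $p$, and $g$ acts on $X_z$ as a root of unity times the identity. By Eq. (4), the same holds for $Y$ supported on $Gz'$.

By Eqs. (4) and (6), all pairs of labels in $Gz\times Gz'$ contribute equally to the trace of $g$ on (8). So

$$
\chi_J(g)=|Gz|\,|Gz'|\ \operatorname{tr}_{X_z}(g)\ T'_g(s')_{zz'}\ \operatorname{tr}_{Y_{z'}}(g).
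$$

None of these factors lies in $\mathfrak p$, which completes this step.

*Step 3: positivity.* Write $V^{k}=\sum_jr_jJ_j$ with $r_j\in R(G)$ and non-zero good $J_j$. Let $V_{\rm reg}$ be the regular representation. For integers $t_j$ with $\sum_jt_j\dim J_j=0$, we have

$$
V^{k+M}=\sum_jw_jJ_j,\qquad w_j=r_jV^M+t_jV_{\rm reg}.
$$

Such vectors $(t_j)$ form a lattice of full rank in a hyperplane. We can therefore choose them so that every $\dim w_j$ differs from $d^{k+M}/\sum_l\dim J_l$ by an amount bounded in $M$.

For $g\neq1$, the character of $w_j$ is $O(|\chi(g)|^M)$. This is $o(d^M)$, since $v_g$ is not a scalar. For large $M$, all multiplicities in $w_j$ are thus positive, and $V^{\otimes(k+M)}$ is good.

The representations (8) have bounded dimension, so only finitely many families of them occur along the chain. One power of $V$ therefore works for all segments.

*Step 4: new cuts.* Add enough columns that every segment acquires a good tensor factor $J$. In every other segment, fix decompositions (7), and let $k$ run over the non-zero summands for all $s$.

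Insert such a decomposition into Eq. (3). Consider the operators that preserve $k$ and act only on $B_k$ and on the factors above it. They form a $G$-invariant algebra between $\mathcal R_{i+1}$ and $\mathcal R_i$. This algebra is a cut adapted to the controls, and its labels $k$ are fixed by $G$.

Between consecutive new cuts the twists cancel, so the representations there are linear. Lemma 2 gives a local basis. ∎

### B. Comparing two local bases of a chain

Let $H^2_S$ be the group of classes $\nu\in H^2(G,U(1))$ whose commutator form $\nu(g,h)/\nu(h,g)$ is trivial for all $g\in S$.

Let $\mathcal M$ and $\mathcal M'$ be local bases of a physical chain. Choose a system of cuts in which the even cuts are adapted to $\mathcal M$ and the odd cuts to $\mathcal M'$. By Lemma 2, all labels are fixed, and cochains of the same parity are cohomologous. The segments $(2j,2j+1)$ thus carry one projective class $\mu$, and the other segments carry $\mu^{-1}$.

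In a projective representation of an abelian group, an element outside the radical of the commutator form is traceless. Equation (5) therefore implies $\mu\in H^2_S$.

**Lemma 5.** *If $\mu$ is trivial, then a circuit of $G$-fixed gates from $\mathcal B^c$ maps $\mathcal M$ to $\mathcal M'$.*

*Proof.* Lemma 2 gives a local basis $\mathcal M''$ to which all the cuts are adapted. In each space $\mathcal H^{2j,2j+2}_{zz'}(s)$, the algebras $\mathcal M$ and $\mathcal M''$ define two eigenbases of the same representation. A unitary commuting with $G$ maps one eigenbasis to the other.

The direct sum of these unitaries over $z,z',s$ is a $G$-fixed gate in $\mathcal E^{2j,2j+2}\cap\mathcal B^c$. It commutes with the other segments between even cuts. These gates form a two-layer circuit taking $\mathcal M$ to $\mathcal M''$. The odd cuts give a circuit taking $\mathcal M''$ to $\mathcal M'$ in the same way. ∎

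Every $\nu\in H^2_S$ can be produced on a single column of spins. Let $Q_\nu$ be an irreducible projective representation of class $\nu$, and let $K\supset S$ be the radical of $\nu$. Then $Q_\nu\otimes\bar Q_\nu\cong\mathbb C[G/K]$.

Since $\chi$ vanishes outside $K$, the multiplicities in $V$ are invariant under multiplication by characters of $G/K$. Hence

$$
V\cong Q_\nu\otimes V_\nu\otimes\bar Q_\nu
$$

for some linear representation $V_\nu$.

Choose eigenbases of each $V_\nu$ and of each pair $\bar Q_\nu\otimes Q_\nu$ on neighboring sites. They define a local basis $\mathcal M_\nu$ of the column. A cut adapted to $\mathcal M_\nu$ is obtained from a cut between two sites by moving one factor $Q_\nu$ below it.

### C. Connecting two-dimensional systems with equal indices

Let $\operatorname{ind}U_0=\operatorname{ind}U_1$. Divide the plane into vertical *regions* of equal width, separated by gaps. Keep the l-bits of $U_0$ in the even regions and those of $U_1$ in the odd regions.

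Each gap contains a right edge of one system and a left edge of the other. Their product has trivial index, and the product of their partners is a partner for it. Make the gap wide enough to contain also the gate-free columns required by Lemma 4, plus one more column. All these columns belong to the original lattice, so no ancillas are used.

Lemma 4 gives a local basis for the interface without the last column. On that column, in gap $k$, use a basis $\mathcal M_{\nu_k}$ with $\nu_k\in H^2_S$ still to be chosen. Together with the retained l-bits, these bases generate a local basis $\mathcal D$ of $\mathcal A$. The sizes of its generators do not depend on the width of the regions.

Region $k$ and its adjacent gaps $k$ and $k+1$ form one wide gap between two regions of the other system. The corresponding interface has two local bases, one from that other system and one from $\mathcal D$. Let $\mu_k\in H^2_S$ be their relative class when all $\nu_j$ are trivial.

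For the second basis, use cuts that are products across the two extra columns. Changing the bases on these columns then multiplies the relevant segments by $Q_{\nu_k}\otimes Q_{\nu_{k+1}}$. The relative class becomes

$$
\mu_k\,\nu_k\,\nu_{k+1}.
$$

Starting from $\nu_0=1$, choose the $\nu_k$ recursively in both directions so that all these classes are trivial.

Lemma 5 and conjugation by $W$ now give a symmetric circuit $C_k$ for each $k$. It fixes the outer l-bits and converts the other system into $\mathcal D$ inside the wide gap. It extends beyond that gap by a distance independent of the region width.

For wide enough regions, circuits $C_k$ of the same parity thus have disjoint supports. Their depths and gate sizes are bounded uniformly in $k$. The product of the even $C_k$ maps $\mathcal D_{U_1}$ to $\mathcal D$, and the product of the odd $C_k$ maps $\mathcal D_{U_0}$ to $\mathcal D$. So $U_0$ and $U_1$ are in the same phase, which completes part (a). ∎

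## VI. Realization of the indices

Assume (D), and let $(\omega,b)$ be admissible. We first build a chain with these data. We then pair such chains in two different ways, as in the usual layer construction of SPT entanglers.

### A. A chain with prescribed index

For $g\in S_0$, let $O_g=G/\langle g\rangle$. Since $\omega$ is cohomologically trivial on $\langle g\rangle$, Shapiro's lemma gives a cochain $\psi$ on $O_g$ with $\delta\psi=\omega$. The same is true on a free orbit. Put $\psi$ in the $g$-gauge defined in the Appendix.

By Eq. (A2) and conditions (i) and (ii), the ratio $\lambda(h;z)=\kappa_g(h;z)/b_g(h)$ satisfies

$$
\lambda(hk;z)=\lambda(h;kz)\,\lambda(k;z),\qquad\lambda(g;z)=1.
$$

After fixing $z_0\in O_g$, we can therefore define a vector by $e_g(hz_0)=\lambda(h;z_0)$. It obeys $\rho_g(h)e_g=b_g(h)e_g$. By (iii) and Eq. (A4), its entries are roots of unity in $\mathbb Q(e^{2\pi i/n})$.

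Let $Z$ be the disjoint union of the $O_g$ and of further orbits, chosen so that $|Z|$ is a power of $|G|$. This can be arranged by adding $n-1$ further copies of each $O_g$, and then free orbits.

We define a bundle $F$ over $Z\times Z$ with twist $\psi(z)/\psi(z')$ and fibers of dimension $|G|^2$. For $z,z'\in O_g$, the twist is trivial on the stabilizer $\langle g\rangle$. We prescribe the trace

$$
T_g(z,z')=|G|\;e_g(z)\,\overline{e_g(z')}\tag{9}
$$

at $g$, its Galois conjugates at the other generators, and zero at the remaining non-identity elements. This defines a representation, because a character $\xi$ of $\langle g\rangle$ has multiplicity

$$
\frac1n\Big(|G|^2+|G|\,\operatorname{Tr}_{\mathbb Q(e^{2\pi i/n})/\mathbb Q}\big[e_g(z)\overline{e_g(z')\,\xi(g)}\big]\Big),
$$

which is a non-negative integer. Equation (9) is consistent with transport along orbits, since $e_g$ is an eigenvector of $\rho_g$.

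For all other pairs $(z,z')$, the stabilizer is cyclic. There we take a multiple of its twisted regular representation, whose traces vanish away from the identity.

The *$F$-chain* has a qudit $\mathbb C^Z$ on each site and a qudit $\mathbb C^{|G|^2}\cong F_{z_yz_{y+1}}$ on each bond. The element $g$ permutes the labels and applies $u_g(z_y,z_{y+1})$ on every bond. The twists cancel between neighboring bonds, so this is a $G$-action of bounded range.

Cutting at the labels gives the cocycle $\omega$. By Eq. (9), the transfer matrices obey Eq. (6) with the prescribed $b_g$.

### B. The two-dimensional model

Let $\bar F$ be the complex conjugate bundle. There is an isomorphism of bundles over $Z^4$,

$$
F_{zz'}\otimes\bar F_{ww'}\;\cong\;F_{zw}\otimes\bar F_{z'w'} .\tag{10}
$$

Both sides have the same twist and the same dimension. If all four labels lie in $O_g$, both have trace

$$
|G|^2\,e_g(z)\,\overline{e_g(z')}\;\overline{e_g(w)}\,e_g(w')
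$$

at $g$, and the Galois-conjugate traces at the other generators of $\langle g\rangle$. All other traces away from the identity vanish on both sides.

Place the bond $(y,y+1)$ of an $F$-chain at site $y$, and that of an $\bar F$-chain at site $y+1$. Apply Eq. (10) on every bond, controlled by the four labels. These gates commute and form a circuit $\Gamma$. It converts the symmetry of the two chains into the on-site linear representation

$$
V_0=\bigoplus_{z,w}F_{zw}\otimes\bar F_{zw}.
$$

The character $\chi_0$ of $V_0$ equals $|Z|^2|G|^4$ at the identity and $|G|^2|O_g|^2$ at the generators of $\langle g\rangle$, for $g\in S_0$. It vanishes outside $S$. Its non-zero values all divide a power of $|G|$.

Consider the function equal to $\chi^L/\chi_0$ on $S$ and to zero elsewhere. It is Galois-covariant. By (D), for large $L$ its values are $|G|$ times algebraic integers, so it is a virtual character. For large $L$ its value at the identity dominates, so it is the character of a representation $V_1$. Thus

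$$
V^{\otimes L}\cong V_0\otimes V_1 .
$$

Group the spins into horizontal blocks of $L$ sites. Block column $j$ then holds the qudits of two chains $F_j$ and $\bar F_j$, together with spectators $V_1$. Let $\Gamma_j$ be the circuit $\Gamma$ on the pair $(F_j,\bar F_j)$, and let $\Gamma'_j$ be the same circuit on the pair $(F_j,\bar F_{j+1})$. Define

$$
U=\Big(\prod_j\Gamma_j\Big)\Big(\prod_j\Gamma_j'^\dagger\Big)\,Y .
$$

Conjugating the symmetry by the first two factors makes it on-site for the shifted pairs. The circuit $Y$ consists of local changes of basis within each row, chosen so that this on-site action becomes diagonal. Hence $U$ is an MBL system.

To obtain a right edge at the end of block column $j$, keep $\Gamma'_k$ for $k\le j$, keep $\Gamma_k$ for $k\le j+1$, and keep the corresponding gates of $Y$. The chain $F_{j+1}$ is left unpaired, and the rest of the edge has an on-site linear action. Therefore $\operatorname{ind}U=[\omega,b]$, which proves part (b). ∎

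### C. Groups of prime-power order

Let $G$ be a $p$-group. The Frobenius map gives $V^{|G|}\equiv d^{|G|}$ modulo $pR(G)$. If $p$ divides $d$, a further power of $V$ is divisible by $|G|$, which is (D).

Suppose instead that $p\nmid d$, and consider the decomposition leading to Eq. (5). Counting dimensions modulo $p$ gives a $G$-fixed $q=(z,z',s)$ for which $\dim(\mathcal H_q\otimes K_q)$ is prime to $p$. Every $g$ has non-zero trace on this space, because the trace is congruent to the dimension modulo a prime over $p$. So $T_g(s)_{zz'}\ne0$ for all $g$.

Put $\eta=\psi_i(\cdot,\cdot\,;z)$. Then $\omega=\delta\eta$, and Eq. (6) gives $b_g(h)=\eta(g,h)/\eta(h,g)$. The index is trivial, and part (c) follows from part (a). ∎

Constraints on anomalies from the local dimension alone are discussed in Ref. [16].

## VII. Robustness to perturbations

Let $U(\lambda)$, $0\le\lambda\le1$, be MBL systems with a fixed layout of gates, each gate depending continuously on $\lambda$. Truncating along light cones gives edges whose actions depend continuously on $\lambda$ and have a common range. Their cuts can be chosen at common heights and with a common width.

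Suppose that $\lambda_k\to\lambda$ and that all $U(\lambda_k)$ have the same index. By a diagonal argument, pass to a subsequence along which, at each cut, the $G$-set of labels and the dimensions are eventually constant. By compactness, we may also assume that the window decompositions and the data $u$, $\psi_i$, $\omega$ and $b$ converge.

The definition of a cut, the relations of Lemma 1 and Eq. (6) are closed conditions. The limiting data therefore compute $\operatorname{ind}U(\lambda)$. The equivalence classes of Eq. (1) are compact, so this index equals that of the $U(\lambda_k)$.

The level sets of the index thus partition $[0,1]$ into finitely many closed sets, and only one of them can be non-empty. This proves part (d). ∎

The index also applies to the $N\times N$ torus of Ref. [1], whenever the gate length $\ell$ is small compared with $N$. Such circuits, and continuous families of them, lift to periodic MBL systems on the plane.

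Conversely, the models of Section VI are periodic. They descend to large tori whose size is a multiple of the period. Regrouping their gates along light cones puts them in the four-layer form of Ref. [1] for large $\ell$. If (D) holds and the group (2) is non-trivial, the four-layer circuits with trivial cohomology class therefore form a disconnected set.

## VIII. Conclusion

On a fixed Hilbert space, the third cohomology class does not classify two-dimensional SPT MBL phases. It must be supplemented by an end-point charge $b_g$ for each cyclic subgroup generated by an element of non-zero trace. The resulting index is complete for every finite abelian unitary symmetry and every on-site representation.

Several questions remain open here:

- If $|G|$ is not a prime power and (D) fails, the index is still complete, but we have not determined which values occur.
- Completeness is proved on the plane. On a torus one also expects weak indices from chains that wind around it.
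- We have not treated anti-unitary symmetries.
- The proofs use strict locality. The normalized traces involved decay exponentially with length, and we do not claim that the additional indices survive for l-bits with tails.

## Appendix: Cochain identities

Substituting $\omega=\delta\psi$ into the definition of $\theta$ gives, for any label $z$,

$$
\theta_a(h,k)=\frac{\kappa_a(h;kz)\,\kappa_a(k;z)}{\kappa_a(hk;z)}\;\frac{\psi(h,k;az)}{\psi(h,k;z)} .\tag{A1}
$$

If $g$ fixes $z$, this becomes

$$
\kappa_g(h;kz)\,\kappa_g(k;z)=\theta_g(h,k)\,\kappa_g(hk;z).\tag{A2}
$$

If both $g$ and $g'$ fix $z$, then Eq. (A1) and $\kappa_h(g;z)=\kappa_g(h;z)^{-1}$ give

$$
\kappa_{gg'}(h;z)=\kappa_g(h;z)\,\kappa_{g'}(h;z)\,\theta_h(g,g')\,\frac{\psi(g,g';z)}{\psi(g,g';hz)} .\tag{A3}
$$

**The $g$-gauge.** For labels fixed by $g$, the restrictions of the $\psi_i(\cdot,\cdot\,;z)$ to $\langle g\rangle$ all have the same coboundary. Since $H^2(\langle g\rangle,U(1))=0$, a choice of the $\xi_i$ makes them all equal. We call this the *$g$-gauge*.

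In this gauge, $\langle g\rangle$ acts linearly on the $g$-fixed fibers. The entries of $T_g$ therefore lie in $\mathbb Q(e^{2\pi i/n})$, and for $m$ prime to $n$ the matrix $T_{g^m}$ is the corresponding Galois conjugate of $T_g$.

The last factor in Eq. (A3) also drops out for $g'\in\langle g\rangle$. Iterating gives

$$
\kappa_g(h;z)^n\prod_{j=0}^{n-1}\theta_h(g^j,g)=1.\tag{A4}
$$

Put $\lambda(h;z)=\kappa_g(h;z)/b_g(h)$. By Eq. (A4), $\lambda(h;z)^n$ is independent of $z$, and condition (iii) is equivalent to $\lambda^{\bar n}=1$.

**Proof of (iii) in Lemma 3.** In components, Eq. (6) reads

$$
T_g(s)_{hz,z'}=\lambda(h;z)\,T_g(s)_{zz'} .\tag{A5}
$$

Choose a non-zero entry. Then $\lambda(h;z)\in\mathbb Q(e^{2\pi i/n})$. Iterating Eq. (A5) gives $\prod_{j=0}^{|G|-1}\lambda(h;h^jz)=1$. Raising this to the $n$-th power shows that $\lambda(h;z)$ is a root of unity. The roots of unity in this field have order dividing $\bar n$, which proves (iii).

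**The other elements of $S$.** Suppose that $\omega=1$ and $b_g=1$. In the $g$-gauge, $\lambda=\kappa_g$ is an $n$-th root of unity, and $\kappa_{g^m}=\kappa_g^m$ by Eq. (A3). Applying a Galois automorphism to Eq. (A5) gives $b_{g^m}=1$ for all $m$ prime to $n$.

Also $b_1=1$, because $T_1$ has non-negative entries and $\rho_1$ is a permutation representation.

**Restriction of $\omega$.** We have $\theta_g(g^j,g)=\omega(g,g^j,g)^{-1}$. Multiplying condition (i) over $(h,k)=(g^j,g)$ and using (ii) gives

$$
\prod_{j=0}^{n-1}\omega(g,g^j,g)=1.
$$

This product is the standard complete invariant of $H^3(\mathbb Z_n,U(1))$. Hence $[\omega]$ is trivial on $\langle g\rangle$.
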